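\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\mi}{T^{\infty}_{f}}
\newcommand{\Xinf}{X^{\infty}}
\newcommand{\rH}{\widetilde H}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\renewcommand{\labelenumi}{\alph{enumi})}

\begin{document}

\begin{center}
{\Large\sc On the Monodromy at Infinity of a}\\[1mm]
{\Large\sc Polynomial Map and of its Suspension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{\S 1. Introduction}

The monodromy at infinity is one of the basic topological invariants of a
polynomial map, but its Jordan normal form has been computed only for special
classes of polynomials (see for example \cite{GN1}, \cite{GN2}, \cite{MT}).
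Garc\'\i a L\'opez and N\'emethi determined it in \cite{GN2} when the general
fiber has a smooth projective closure. In this note we give a shorter proof of
their theorem, which uses neither limit mixed Hodge structures nor an invariant
cycle theorem.

We begin with the definitions. Let $f:\C^{n+1}\to\C$, $n\ge2$, be a polynomial
of degree $d$, with homogeneous components $f_d,f_{d-1},\dots$. It is a locally
trivial fibration outside a finite set $\Gamma_f\subset\C$. Put
$Y_t=f^{-1}(t)$ and let $X_t\subset\PP^{n+1}$ be its closure. When $t$ runs
once along a large circle we obtain the {\it monodromy at infinity}
\[
\mi:H^n(Y_t)\to H^n(Y_t).
\]
All (co)homology groups have complex coefficients.

\medskip\noindent{\it Definition} (\cite{GN2}): $f$ is a
$(\ast)$-polynomial if $X_t$ is smooth for every regular value $t$ of $f$.

\medskip
From now on $f$ is a $(\ast)$-polynomial and $d\ge2$ (for $d=1$ every term in
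the theorem below is zero). All the $X_t$ meet the hyperplane at infinity in
the same hypersurface $\Xinf=\{f_d=0\}\subset\PP^n$. By the Jacobian criterion,
$(\ast)$ means that $\operatorname{grad}f_d$ and $f_{d-1}$ have no common zero
in $\PP^n$. In particular $\Xinf$ has finitely many singular points
$p_1,\dots,p_k$. Let $g_i$ be the local equation of $\Xinf$ at $p_i$, let $F_i$
and $\mu_i$ be its Milnor fiber and Milnor number, and let $T_i$ be its
monodromy on $H^{n-1}(F_i)$. The local numerical invariants are
\[
\chi_1=\dots=\chi_{d-1}=\frac{(d-1)^{n+1}+(-1)^n}{d}-\sum_{i=1}^k\mu_i,
\qquad \chi_0=\chi_1-(-1)^n .
\]

The global invariants come from $\Xinf$ and from the cyclic covering
\[
X_0'=\{f_d(x)+v^d=0\}\subset\PP^{n+1}
\]
of $\PP^n$ branched along $\Xinf$. Set $\xi=e^{2\pi i/d}$ and let $\sigma$ be
the automorphism $v\mapsto\xi v$. For a subvariety $Z\subset\PP^m$ write
$P^q(Z)=\Coker\,[H^q(\PP^m)\to H^q(Z)]$. The {\it defects} are
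\[
\beta_0=\dim P^n(\Xinf),\qquad
\beta_s=\dim\Ker\bigl(\sigma-\xi^s\mid H^{n+1}(X'_0)\bigr)\quad(0<s<d).
\]
Complex conjugation gives $\beta_s=\beta_{d-s}$. Let
$j:U=\PP^n-\Xinf\hookrightarrow\PP^n$, and let ${\bf V}_s$ be the rank one
local system on $U$ with monodromy $\xi^s$ around each component of $\Xinf$.
The sheaves $j_!{\bf V}_s=j_*{\bf V}_s$, $0<s<d$, are the non-trivial
eigensheaves of the direct image of $\C_{X_0'}$. Hence
$\beta_s=\dim H^{n+1}(\PP^n,j_*{\bf V}_s)$, as in \cite{GN2}.

For an operator $T$, we write $T_\alpha$ for its restriction to the generalized
$\alpha$-eigenspace, $\#_lT_\alpha$ for the number of Jordan blocks of
$T_\alpha$ of size $l$, and $\#T_\alpha$ for the number of all its blocks.

\medskip\noindent{\bf Main Theorem} (Garc\'\i a L\'opez--N\'emethi \cite{GN2}):

\smallskip\noindent{\it I. For $\alpha=\xi^s$, $0\le s\le d-1$, one has:
\begin{enumerate}
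\item $\#_1(\mi)_\alpha=\chi_s+2\beta_s-\sum_i\#(T_i)_\alpha$,
\item $\#_2(\mi)_\alpha=-\beta_s+\sum_i\#_1(T_i)_\alpha$,
\item $\#_{l+1}(\mi)_\alpha=\sum_i\#_l(T_i)_\alpha$ for $l\ge2$.
\end{enumerate}
II. For $\alpha\in\C^*$ with $\alpha^d\ne1$, one has
$\#_l(\mi)_\alpha=\sum_i\#_l(T_i)_{\alpha^{1-d}}$ for all $l\ge1$. In other
words, $(\mi)_\alpha$ is conjugate to
$\bigoplus_i\alpha^d\cdot(T_i)_{\alpha^{1-d}}$.}

\medskip
Since the numbers in (Ia) and (Ib) are non-negative, one gets:

\medskip\noindent{\bf Corollary} \cite{GN2}: {\it For $\alpha=\xi^s$,
$0\le s\le d-1$,}
\[
\textstyle\frac12\bigl(\sum_i\#(T_i)_\alpha-\chi_s\bigr)\le\beta_s\le
\sum_i\#_1(T_i)_\alpha .
\]

The proof in \cite{GN2} brings $f$ to a normal form, makes a base change of
order $d$ at $t=\infty$, and lifts the geometric monodromy to the new family.
It then applies an invariant cycle theorem for singular total spaces, proved in
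the appendix of \cite{GN1}, and reads off the Jordan blocks from weight
filtrations by theorems of Schmid and Steenbrink. The refinement to Hodge
numbers in \cite{GN3} rests on the same exact sequences. Dimca and Saito
\cite[(0.3)]{DS} relate the blocks for the eigenvalue $1$ to the weights of
$H^n(Y_t)$ for a larger class of polynomials, by means of mixed Hodge modules.

The present proof is based on two observations.
\begin{enumerate}
\item For $\alpha=1$ and for $\alpha^d\neq1$ no base change is needed. As
$t\to\infty$, the hypersurface $X_t$ degenerates to a $d$-fold hyperplane, and
the vanishing cycles with these eigenvalues are concentrated at the $p_i$.
\item The remaining eigenvalues $\xi,\dots,\xi^{d-1}$ reduce to the eigenvalue
$1$. Indeed, $f(x)+v^d$ is again a $(\ast)$-polynomial, its hypersurface at
infinity is $X_0'$, and on the $\alpha^{-1}$-eigenspace of $\sigma$ its
monodromy at infinity is $\alpha^{-1}\mi$.
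\end{enumerate}
Hodge theory enters once, to show that the cup product is non-degenerate on a
subspace of the cohomology of one smooth hypersurface.

Several steps are known in other forms, and we include their proofs.
Proposition (2.2) is essentially \cite[(4.6)]{GN1}, and the orthogonal
splitting in its proof is due to the same authors (see \cite[(2.3)]{GN3}). In
place of their variation isomorphism we use the fact that invariant cycles lie
in the radical of the intersection form (cf.\ \cite{NN}, \cite[(4.2)]{DN}).
Lemma (2.4.a) is a case of the Sebastiani--Thom theorem (\cite{ST}, \cite{Ne}),
and (2.4.b) is a variant of the wedge of suspensions in \cite[(2.8)]{GN2}.
Passing to the eigenvalue $1$ on a cyclic covering while keeping track of the
Galois action is a familiar device; a local version, following Hamm, occurs in
\cite[\S3]{GN3}. What seems to be new is that its application to $f$ itself,
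together with a), removes the limit Hodge theory from the proof.

\head{\S 2. Proof of the main theorem}

\head{I. Conventions and classical facts.}

Monodromy means parallel transport along a counterclockwise loop in the
variable $t$. Accordingly, $\sigma$ acts on cohomology by $(\sigma^{-1})^*$.
The opposite convention inverts $\mi$ and all the $T_i$, and gives the same
theorem because $\beta_s=\beta_{d-s}$.

Besides Poincar\'e duality, the Lefschetz hyperplane theorem, the Milnor
fibration and the exact sequence of vanishing cycles \cite[\S4.2]{Di3}, we use
three facts.
\begin{enumerate}
\item[(A)] The general fiber of a $(\ast)$-polynomial has the homotopy type of
a bouquet of $n$-spheres \cite{Di1}. We only need $H_{n-1}(Y_t)=0$.
\item[(B)] Let $X$ be smooth and projective of dimension $n$, and let
$Z\subset X$ be a closed subvariety. The kernel of $H^n(X)\to H^n(Z)$ is a
Hodge substructure \cite[(8.2.2)]{De}. By the Hodge--Riemann relations
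\cite[\S6.3]{Vo}, the cup product is non-degenerate on every Hodge substructure
of $H^n(X)$ which is annihilated by the hyperplane class.
\item[(C)] Let $Z\subset\PP^{m+1}$, $m\ge1$, be a hypersurface with isolated
singularities whose Milnor numbers have sum $\mu$. Then $P^q(Z)=0$ for
$q\ne m,m+1$, and $\chi(Z)+(-1)^m\mu$ is the Euler characteristic of a smooth
hypersurface of the same degree \cite[Ch.~5]{Di2}.
\end{enumerate}

\noindent(2.1) {\bf Lemma:} {\it The space $P^{n-1}(\Xinf)$ has dimension
$\chi_0+\beta_0$. For $0<s<d$, the $\xi^s$-eigenspace of $\sigma$ on
$P^n(X_0')$ has dimension $\chi_s+\beta_s$.}

\medskip\noindent{\it Proof:} If $\Xinf$ is smooth, then $U$ is covered $d$
times by $\{f_d=1\}$, a bouquet of $(d-1)^{n+1}$ spheres of dimension $n$. By
(C) it follows that $(-1)^n\chi(U)=\chi_1$ in general. Again by (C),
\[
\chi(U)=n+1-\chi(\Xinf)=1+(-1)^n\bigl(\dim P^{n-1}(\Xinf)-\beta_0\bigr),
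\]
which is the first assertion. The $\xi^s$-eigenspace of $H^*(X_0')$ is the
cohomology with compact supports of a rank one local system on $U$, so its
Euler characteristic is $\chi(U)$. By (C) it lies in degrees $n$ and $n+1$.
This gives the second assertion. $\Box$

\head{II. The affine fiber and its projective closure.}

\noindent(2.2) {\bf Proposition:} {\it For $|t|$ large there are natural
isomorphisms
\begin{enumerate}
\item $\Coker(\mi-Id)\simeq P^{n-1}(\Xinf)^*$,
\item $\im(\mi-Id)\oplus P^n(\Xinf)\simeq P^n(X_t)$.
\end{enumerate}
The second commutes with the monodromy, which acts trivially on $P^n(\Xinf)$.}

\medskip\noindent{\it Proof:} We have $P^{n-1}(X_t)=0$ by the Lefschetz
theorem, and $H_c^{n+1}(Y_t)=H_{n-1}(Y_t)=0$ by (A). So the pair $(X_t,\Xinf)$
gives an exact sequence
\[
0\to P^{n-1}(\Xinf)\to H^n_c(Y_t)\stackrel{\iota}{\to}H^n(X_t)\to
H^n(\Xinf)\to0. \tag{2.3}
\]
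As $t$ varies this is a sequence of local systems, and the two outer terms are
constant because $\Xinf$ does not depend on $t$.

Put $I=\im\iota=\Ker\,[H^n(X_t)\to H^n(\Xinf)]$. The hyperplane class vanishes
on $Y_t$, so it annihilates $I$. By (B),
\[
H^n(X_t)=I\oplus I^\perp .
\]
Both summands are stable under the monodromy. The second one maps
isomorphically onto $H^n(\Xinf)$ and contains the image of $H^n(\PP^{n+1})$.
Hence $P^n(X_t)\simeq I\oplus P^n(\Xinf)$.

We claim that $\Ker\iota$ is the space of monodromy invariants in
$H^n_c(Y_t)=H_n(Y_t)$. It consists of invariants by (2.3). Conversely, let $a$
be invariant. The manifold with boundary $B=\{|f|\le|t|\}$ is a deformation
retract of $\C^{n+1}$, and $\partial B$ is fibered over a circle with fiber
$Y_t$. By the Wang sequence, $a$ is cut out on $Y_t$ by a compact
$(n+1)$-cycle $A$ of $\partial B$. Every $n$-cycle $b$ of $Y_t$ bounds a chain
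$b'$ in $B$, and the intersection numbers satisfy
\[
(a\cdot b)_{Y_t}=\pm(A\cdot b)_{\partial B}=\pm(A\cdot b')_B=0,
\]
because $H_{n+1}(B)=0$. Thus $\iota(a)\in I\cap I^\perp=0$, as claimed.

Now $H^n(Y_t)$ is dual to $H^n_c(Y_t)$, and $\im(\mi-Id)$ is the annihilator of
the invariants. Therefore $\Coker(\mi-Id)=(\Ker\iota)^*$ and
$\im(\mi-Id)=I^*$. Finally, the cup product identifies $I^*$ with $I$. $\Box$

\head{III. Two fiber products.}

Let $g:N\to D$ be one of the following maps, with a closed disk
$\Delta\subset D$ centered at $0$.
\begin{itemize}
\item {\it Global case:} $g:\C^m\to\C$ is a polynomial, and the interior of
$\Delta$ contains $\Gamma_g$.
\item {\it Local case:} $g:(\C^m,0)\to(\C,0)$ has an isolated singularity,
$D=\{|c|<\eta\}$ and $N=\{|y|<\varepsilon\}\cap g^{-1}(D)$, where
$0<\eta\ll\varepsilon\ll1$. The radius of $\Delta$ is positive, and as small as
we wish.
\end{itemize}
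In both cases $g^{-1}(\Delta)$ is contractible, and $g$ is a locally trivial
fibration outside a disk slightly smaller than $\Delta$. For a polynomial $h$
in one variable set
\[
Z(h)=\{(y,w)\in N\times\C\ :\ g(y)=h(w)\}.
\]

\noindent(2.4) {\bf Lemma:} {\it There are the following isomorphisms,
compatible with transport in $t$.
\begin{enumerate}
\item In both cases, for $t\in D-\Delta$,
\[
\rH^{q+1}(Z(t-w^d))\simeq\rH^q(g^{-1}(t))\otimes\rH^0(\{w^d=t\}).
\]
This isomorphism commutes with $w\mapsto\xi w$.
\item In the local case, for $|t|$ large and $\kappa=(1-d)^{d-1}/d^d$,
\[
\rH^{q+1}(Z(tw^d-w))\simeq\bigoplus_{c^{d-1}=\kappa/t}\rH^q(g^{-1}(c)).
\]
\end{enumerate}}

\noindent{\it Proof:} In a) the polynomial $h=t-w^d$ has the single critical
value $c=t$. In b) the critical values of $h=tw^d-w$ are the $d-1$ solutions of
$c^{d-1}=\kappa/t$, and we take $\Delta$ so small that they lie in $D-\Delta$.
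Let $K$ be the union of $\Delta$ and the segments $[0,c]$. Then $C=g^{-1}(K)$
is contractible.

Since $h$ is finite, and unramified over $D-K$, the set $h^{-1}(K)$ is a
deformation retract of $h^{-1}(D)$. The projection $Z(h)\to h^{-1}(D)$ is a
locally trivial fibration outside the interior of $h^{-1}(\Delta)$. So we may
replace $Z(h)$ by its part $Z_K$ lying over $K$. Over $K$ the polynomial $h$
has $d$ continuous inverse branches, one through each root of $h$, and they
meet only at critical points. Hence $Z_K$ is a union of $d$ copies of $C$,
indexed by the roots of $h$.

In a) all the copies are glued along $g^{-1}(t)$. By excision,
\[
H^{q+1}(Z_K,g^{-1}(t))=\rH^q(g^{-1}(t))\otimes H^0(\{w^d=t\}).
\]
The coboundary map from $\rH^q(g^{-1}(t))$ to this group is the diagonal
embedding, and the formula follows.

In b) let $w_0\neq0$ be a root of $h$. As $r$ goes from $0$ to $1$, the point
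$h(rw_0)=(r^d-r)w_0$ runs from $0$ to a critical value $c$ and back. So the
copy indexed by $w_0$ is glued along $g^{-1}(c)$ to the copy $C_0$ indexed by
$0$. This accounts for all $d-1$ critical points, which are simple. Therefore
\[
\rH^{q+1}(Z_K)=H^{q+1}(Z_K,C_0)=\bigoplus_cH^{q+1}(C,g^{-1}(c))
=\bigoplus_c\rH^q(g^{-1}(c)).
\]

When $t$ moves a little, $K$ and the critical values are carried along by an
isotopy of $D$ which is the identity on a disk slightly smaller than $\Delta$.
This isotopy lifts through $g$ and through $h$. The lifts trivialize the family
$Z(h)$, together with all the subspaces used above. $\Box$

\medskip
In the local case, the space in a) is the fiber of the function $g(y)+w^d$, and
the space in b) is the fiber over $\tau=1/t$ of the function $\tau$ on the germ
\[
\{(y,w,\tau)\ :\ \tau\,(g(y)+w)=w^d\}. \tag{2.5}
\]
For either function, the conditions that $y\in N$ and that the function be
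small define a basis of neighborhoods of the origin. By the lemma, the
cohomology of the fibers does not change when $N$ is shrunk. So (2.4) computes
the cohomology of the Milnor fibers of these two functions, with its monodromy.

\head{IV. The vanishing cycles at $t=\infty$.}

Let $T$ be the monodromy of $P^n(X_t)$ along a large circle.

\medskip\noindent(2.6) {\bf Proposition:} {\it If $\alpha=1$ or
$\alpha^d\ne1$, then $\#_lT_\alpha=\sum_i\#_l(T_i)_{\alpha^{1-d}}$ for all
$l\geq1$.}

\medskip\noindent{\it Proof:} Let $\tilde f=f_d+x_0f_{d-1}+\cdots$ be the
homogenization of $f$, and consider
\[
{\cal X}=\{([x],\tau)\in\PP^{n+1}\times\C\ :\ \tau\tilde f(x)=x_0^d\}.
\]
The function $\tau$ is proper. Its fiber over $1/t$ is $X_t$, and its zero set
is the hyperplane $\PP^n=\{x_0=0\}$. Let $\Phi$ be its complex of vanishing
cycles, whose stalk cohomology is the reduced cohomology of the Milnor fibers.
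In the exact sequence
\[
\cdots\to H^q(\PP^n)\to H^q(X_t)\to{\bf H}^q(\PP^n,\Phi)\to
H^{q+1}(\PP^n)\to\cdots
\]
the first map sends the powers of the hyperplane class to the same powers on
$X_t$, so it is injective for every $q$. Hence
$P^n(X_t)={\bf H}^n(\PP^n,\Phi)$.

We compute the stalk of $\Phi$ at $p\in\PP^n$. In an affine chart the equation
of $\cal X$ is $\tau u=w^d$, where $u$ and $w$ are the dehomogenizations of
$\tilde f$ and $x_0$.
\begin{enumerate}
\item If $p\notin\Xinf$, then $u$ is a unit. The Milnor fiber has $d$
contractible components, which are permuted cyclically. The eigenvalues on the
stalk are $\xi,\dots,\xi^{d-1}$, and $\alpha$ is not among them.
\item If $p$ is a smooth point of $\Xinf$, then $u$ and $w$ are part of a
coordinate system. The Milnor fiber is the graph $u=tw^d$ in a polydisk. It is
contractible, so the stalk is zero.
\item If $p=p_i$, then $u=g_i(y)+w\,e(y,w)$, and $e$ is a unit because
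$f_{d-1}(p_i)\neq0$. In the coordinates $y$, $w'=ew$, $\tau'=e^d\tau$ the
equation becomes $\tau'(g_i(y)+w')=w'^{\,d}$, which is (2.5). The functions
$\tau$ and $\tau'$ have the same vanishing cycles and monodromy near $p_i$,
since a choice of $\log e$ identifies the infinite cyclic coverings defined by
$\log\tau$ and $\log\tau'$. So the stalk is given by (2.4.b). In degree $n$ it
is
\[
L_i=\bigoplus_{c^{d-1}=\kappa/t}H^{n-1}(g_i^{-1}(c)).
\]
\end{enumerate}
Thus the generalized $\alpha$-eigensheaves of the cohomology sheaves of $\Phi$
are supported at the $p_i$. The hypercohomology spectral sequence gives
$P^n(X_t)_\alpha=\bigoplus_i(L_i)_\alpha$.

The monodromy of $L_i$ permutes the $d-1$ summands cyclically. When $t$ makes
$d-1$ turns, each $c$ makes one turn in the opposite direction, so the
$(1-d)$-th power of the monodromy acts on each summand as $T_i$. In terms of
modules over $\C[z^{\pm1}]$, a Jordan block $\C[z^{\pm1}]/(z-\lambda)^l$ of
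$T_i$ therefore contributes $\C[z^{\pm1}]/(z^{1-d}-\lambda)^l$ to $L_i$. The
roots of $z^{1-d}-\lambda$ are simple, so this module has exactly one block of
size $l$ for each of them. $\Box$

\head{V. The proof of the main theorem, cases $\alpha^d\ne1$ and $\alpha=1$.}

If $\alpha^d\ne1$, then $(\mi)_\alpha\simeq T_\alpha$ by (2.2.b), and part II
follows from (2.6).

For part I it is enough to show that, for $\alpha=\xi^s$,
\[
\left\{
\begin{array}{l}
\#(\mi)_\alpha=\chi_s+\beta_s,\\[2mm]
\#_{l+1}(\mi)_\alpha+\delta_{l,1}\,\beta_s=\sum_i\#_l(T_i)_\alpha
\quad\mbox{for } l\ge1,
\end{array}\right. \tag{2.7}
\]
where $\delta_{l,1}$ is the Kronecker symbol. Indeed, the second line is (Ib)
and (Ic). Subtracting its sum over $l$ from the first line gives (Ia).

Let $\alpha=1$. The number $\#(\mi)_1$ is the dimension of $\Coker(\mi-Id)$, so
the first line follows from (2.2.a) and (2.1). Passing to $\im(\mi-Id)$
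shortens each block with eigenvalue $1$ by one. By (2.2.b), the left hand side
of the second line is therefore $\#_lT_1$, and (2.6) applies.

\head{VI. The proof of the main theorem, case $\alpha^d=1$, $\alpha\ne1$.}

Let $\alpha=\xi^s$ with $0<s<d$, and consider
\[
\hat f(x,v)=f(x)+v^d:\ \C^{n+2}\to\C .
\]
Its hypersurface at infinity is $X'_0$. The singular points of $X_0'$ are the
points $\hat p_i=[p_i:0]$, with local equations $\hat g_i=g_i+v^d$; let
$\hat T_i$ be their monodromies. Since $\hat f_{d-1}=f_{d-1}$ does not vanish
at $\hat p_i$, the polynomial $\hat f$ satisfies $(\ast)$.

The automorphism $\sigma$ preserves $\hat f$, and {\it Propositions (2.2) and
(2.6) hold for $\hat f$ on each eigenspace of $\sigma$ separately.} For (2.2)
this is because $\sigma$ preserves the sequence (2.3) and the cup product. For
(2.6), note that $\sigma$ acts on $\cal X$, preserves $\tau$ and fixes each
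$\hat p_i$. In a chart $x_j=1$ around $\hat p_i$ it moves only the coordinate
$v$, and the unit $e$ does not depend on $v$. So it commutes with the change of
coordinates in step c). It also preserves $\hat g_i$ and its neighborhood $N$,
hence every subspace in the proof of (2.4.b).

We take the $\alpha^{-1}$-eigenspaces of $\sigma$. The monodromy of the finite
set $\{v^d=t\}$ is $\sigma$ itself, and $\alpha^{-1}$ is a simple eigenvalue of
$\sigma$ on $\rH^0(\{v^d=t\})$. Thus (2.4.a), applied to $f$ and to the $g_i$,
shows that on these eigenspaces
\[
T^\infty_{\hat f}\simeq\alpha^{-1}\mi,\qquad\hat T_i\simeq\alpha^{-1}T_i .
\tag{2.8}
\]
The blocks of these operators with eigenvalue $1$ correspond to the blocks of
$\mi$ and $T_i$ with eigenvalue $\alpha$.

Now we repeat the count of subsection V. By (2.2.a) for $\hat f$, the number
$\#(\mi)_\alpha$ is the dimension of the $\alpha^{-1}$-eigenspace of
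$P^n(X_0')^*$, which is $\chi_s+\beta_s$ by (2.1). The $\alpha^{-1}$-eigenspace
of $P^{n+1}(X_0')$ has dimension $\beta_{d-s}=\beta_s$. So (2.2.b) and (2.6),
for $\hat f$ and the eigenvalue $1$, give
\[
\#_{l+1}(\alpha^{-1}\mi)_1+\delta_{l,1}\,\beta_s
=\sum_i\#_l(\alpha^{-1}T_i)_1 .
\]
This proves (2.7), and with it the main theorem. $\Box$

\head{\S 3. Examples}

\noindent{\it I. A triangle at infinity:}

\medskip
Let $f=xyz+x^2+y^2+z^2$. The curve $\Xinf$ consists of three lines and has
three nodes, with $T_i=Id$. Here $\chi_0=-1$, $\beta_0=2$, and
$\chi_s=\beta_s=0$ for $s=1,2$. By (2.6), the monodromy on the six-dimensional
space $P^2(X_t)$ of the cubic surface is diagonalizable, with eigenvalues $1$
and $-1$ of multiplicity three each. The summand $P^2(\Xinf)$ in (2.2.b) takes
up two of the invariant vectors. Hence $\mi$ has one block of size two with
eigenvalue $1$ and three blocks of size one with eigenvalue $-1$. The total
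dimension agrees with the five Morse critical points of $f$.

\bigskip\noindent{\it II. Sextics with six cusps} (cf.\ \cite[\S3]{GN2}):

\medskip
Let $n=2$, $d=6$, and suppose that the singularities of $\Xinf$ are six cusps.
Then $\chi_1=9$, and $\xi=e^{2\pi i/6}$ is a simple eigenvalue of each $T_i$.
Let $\hat X_t\subset\PP^4$ be the closure of $\{f+v^6=t\}$. On the
$\xi^{-1}$-eigenspace of $\sigma$ in $H^3(\hat X_t)$, the monodromy has six
blocks with eigenvalue $1$, all of size one, wherever the cusps lie. Their
position enters through the summand $P^3(X_0')$ in (2.2.b), which takes up
$\beta_1$ of these blocks. So $(\mi)_\xi$ has $6-\beta_1$ blocks of size two
and $3+2\beta_1$ blocks of size one. By Zariski's theorem (see
\cite[Ch.~6]{Di2}), $\beta_1=1$ if the cusps lie on a conic, and $\beta_1=0$ if
they do not.

\end{document}
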